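\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{indentfirst}

\allowdisplaybreaks

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Rmk}[equation]{Remark}

\newcommand{\hh}{\hat h}
\newcommand{\ee}{\mathbf e}
\newcommand{\TT}{\mathbb T}
\newcommand{\pp}{\mathfrak p}
\newcommand{\PP}{\mathfrak P}
\newcommand{\LL}{\mathcal L}
\newcommand{\Kb}{\overline K}

\begin{document}

\title[An Elliptic Lehmer Bound]{Positive Definite Functions and Lehmer's Problem for Elliptic Curves with Non-Integral $j$-Invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an elliptic curve with non-integral $j$-invariant over an arbitrary number field. We prove that a non-torsion point of degree $D$ on $E$ has canonical height at least $c\,D^{-32/19}(\log 2D)^{-36/19}$, where $1/c$ is polynomial in the degree of the field and the height of $j$. This improves David's exponent $15/8$, and it requires no prime of supersingular reduction. The proof combines equidistribution in short arcs at a place of multiplicative reduction with a cubic moment inequality for positive measures on the circle.
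\end{abstract}

\maketitle

\section*{Introduction}

Lehmer's problem asks whether the Weil height of a non-zero algebraic number of degree $D$, not a root of unity, is at least a constant times $1/D$. Dobrowolski \cite{dobrowolski} proved this up to a power of $\log D$. For an elliptic curve $E$ over a number field $K$, the elliptic Lehmer conjecture predicts in the same way that the canonical height satisfies
\[\hh(P)\geq \frac{c(E/K)}{D},\qquad D=[K(P):K],\]
for every non-torsion point $P\in E(\Kb)$. In describing the known results, we say that a lower bound has \emph{exponent} $\theta$ if it has the form $D^{-\theta-o(1)}$.

Laurent \cite{laurent} obtained the exponent $1$ for curves with complex multiplication, and Masser \cite{masser} obtained the exponent $3$ for all curves. From Masser's counting theorem, Galateau and Mah\'e \cite{galateau} deduced the conjectured exponent when $K(P)/K$ is Galois. When the $j$-invariant is not an algebraic integer, one can also use Tate's uniformization. In this case Hindry and Silverman \cite{hindry} obtained the exponent $2$ by playing the places of large local degree against those of small local degree, and David \cite{david} lowered it to $15/8$ in 1997.

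Very recently, Mello \cite{mello} obtained the exponent $1$ for every curve that has a prime of good supersingular reduction. By a theorem of Elkies \cite{elkies}, this covers all curves for which $\mathbb Q(j)$ has a real embedding. Every elliptic curve is expected to have supersingular primes, but when $\mathbb Q(j)$ is totally imaginary, the existence of even one is not known in general. As far as we know, $15/8$ has therefore remained the best exponent in the literature that is valid for all curves with non-integral $j$-invariant.

The purpose of this paper is to lower it to $32/19=1.684\ldots$. We prove (Theorem \ref{Thm}) that for every $E/K$ with non-integral $j$-invariant and every non-torsion point $P$,
\[\hh(P)\geq H^{-A}D^{-\frac{32}{19}}(\log 2D)^{-\frac{36}{19}},\qquad H=2[K:\mathbb Q](1+h(j)),\]
where $A$ is an absolute and effectively computable constant. This does not settle the conjecture, and for a curve known to have a supersingular prime, Mello's exponent is better. We obtain the conjectured bound $c/D$ itself only under a local hypothesis (Corollary \ref{M-Cor}).

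The proof takes place on the circle $\mathbb R/\mathbb Z$, onto which $E$ retracts at a place of split multiplicative reduction. The conjugates of $P$ give a probability measure $\mu$ on this circle. We first show that $\mu$ is equidistributed down to arcs of length about $\hh(P)^{1/4}$, as long as this length exceeds $D^{-4/9}$. For this we apply the height--discrepancy argument of Baker and Petsche \cite{baker} to each multiple $nP$ separately. It follows that many conjugates land very near $0$ but not at $0$. Such conjugates belong to highly ramified places, so near $0$ the measure $\mu$ consists of many heavy atoms.

On the other hand, $\mu$ is dominated by a positive measure whose $n$-th Fourier coefficient is at most a constant times $n^2\hh(P)$. This bound is one-sided, so Parseval's identity does not control the atoms. The Fourier averaging of Blanksby and Montgomery \cite{blanksby} handles one atom at a time. To use all of them at once, we cube a positive definite function and integrate it against a positive definite weight concentrated near $0$ (Proposition \ref{P-Prop}). This is a weighted Fourier analogue of the cube-root lower bound for the second eigenvalue of a dense regular graph, which is due to Balla \cite{balla}. Balla, R\"aty, Sudakov and Tomon \cite{brst} proved that bound by means of the Schur product theorem.

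Section 1 recalls the local heights and bounds their sum from below by a positive definite function. Section 2 contains the two inequalities for measures on the circle and involves no arithmetic. In Section 3 we attach measures to a point, and in Section 4 we prove the equidistribution statement. The main theorem is proved in Section 5, and Section 6 gives some examples.

\section{Preliminaries}

We fix the notation and collect what we need on local heights. The general references are \cite[Chapters V and VI]{silverman} and \cite[Sections 2 and 3]{baker}.

\subsection{Notation}
Let $E$ be an elliptic curve over a number field $K$ whose invariant $j$ is not an algebraic integer. Let $h$ be the absolute logarithmic Weil height, let $\hh$ be the canonical height attached to the divisor $(O)$, and put
\[H=2[K:\mathbb Q](1+h(j))\geq 2.\]
We write $X\ll Y$ if $X\leq CY$ for an absolute constant $C$, and $X\lesssim Y$ if $X\leq H^AY$ for an absolute constant $A$. All such constants will be effectively computable.

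Until Section 5, we assume that $E$ has \emph{split} multiplicative reduction at a prime $\pp$ of $K$, and we put $\nu=-\mathrm{ord}_\pp(j)\geq 1$. Since $\nu\log 2\leq [K:\mathbb Q]h(j)$, we have $\nu\lesssim 1$.

Let $\TT=\mathbb R/\mathbb Z$ and $\ee(x)=e^{2\pi ix}$. The Fourier coefficients of a finite measure $F$ on $\TT$ are $\widehat F(n)=\int\ee(-nx)\,dF(x)$. They are real if $F$ is positive and even, that is, invariant under $x\mapsto -x$.

\subsection{Local heights}
For each place $v$ of $K$, fix an embedding $\Kb\rightarrow\mathbb C_v$ and put $n_v=[K_v:\mathbb Q_v]/[K:\mathbb Q]$. Let $\lambda_v$ be the N\'eron function on $E(\mathbb C_v)-\{O\}$. If $Y$ is a finite multiset of non-zero points of $E(\Kb)$ that is stable under $\mathrm{Gal}(\Kb/K)$, then
\begin{equation}\label{decomp}
\sum_{Q\in Y}\hh(Q)=\sum_vn_v\sum_{Q\in Y}\lambda_v(Q).
\end{equation}

If $v$ is finite and $|j|_v\leq 1$, then $\lambda_v\geq 0$. If $v$ is finite and $|j|_v>1$, Tate's uniformization $E(\mathbb C_v)\simeq\mathbb C_v^\times/q_v^{\mathbb Z}$, with $|q_v|_v=|j|_v^{-1}$, gives a homomorphism
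\[r_v\colon E(\mathbb C_v)\rightarrow\TT,\qquad u\mapsto \frac{\log|u|_v}{\log|q_v|_v}.\]
With $B_2$ the periodic second Bernoulli polynomial, we have
\begin{equation}\label{tate}
\lambda_v(Q)\geq\frac 12B_2(r_v(Q))\log|j|_v=\frac{\log|j|_v}{2\pi^2}\sum_{k=1}^\infty\frac{\cos (2\pi k\,r_v(Q))}{k^2}.
\end{equation}

If $v$ is archimedean, write $E(\mathbb C_v)\simeq\mathbb C/(\mathbb Z+\tau\mathbb Z)$ with $\tau$ in the standard fundamental domain, so that $y=\mathrm{Im}\,\tau$ satisfies $\sqrt 3/2\leq y\ll 1+\log^+|j|_v$. The function $\lambda_v$ has mean zero. As $\gamma$ runs over the non-trivial continuous characters of $E(\mathbb C_v)$, its Fourier coefficients $a_\gamma=a_{\overline\gamma}$ run over the numbers
\[\frac{y}{2\pi|m+n\tau|^2},\qquad (m,n)\in\mathbb Z^2-\{(0,0)\}\]
(see \cite[Section 2.2]{baker}). Following Elkies (see \cite[Chapter VI]{lang}), we convolve $\lambda_v$ with the heat kernel $g_t=1+\sum_\gamma e^{-t/a_\gamma}\gamma\geq 0$. The derivative of $\lambda_v*g_t$ in $t$ is $1-g_t\leq 1$, and $\lambda_v*g_t\rightarrow\lambda_v$ away from $O$ as $t\rightarrow 0$. Hence
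\begin{equation}\label{heat}
\lambda_v(Q)\geq\sum_\gamma a_\gamma e^{-t/a_\gamma}\,\mathrm{Re}\,\gamma(Q)-t,\qquad t>0,\quad Q\neq O.
\end{equation}

\subsection{A positive definite minorant}
We write $r=r_\pp$ and
\[\omega_0=\frac{n_\pp\log|j|_\pp}{2\pi^2}\geq\frac{\log 2}{2\pi^2[K:\mathbb Q]},\]
so that $1/\omega_0\lesssim 1$. The following lemma is all that we shall use about local heights.

\begin{Lem}\label{H-Lem-1}
Let $0<t\leq 1$. There are homomorphisms $\chi_i\colon E(\Kb)\rightarrow\TT$ and weights $\omega_i>0$, $i\geq 0$, with $\chi_0=r$ and with $\omega_0$ as above, such that
\[\Phi_t(Q)=\sum_{i\geq 0}\omega_i\cos (2\pi\chi_i(Q))\]
has the following properties.

(1) $\Phi_t(O)=\sum_i\omega_i\lesssim\log(2/t)$.

(2) For every finite Galois-stable multiset $Y$ of non-zero points,
\[\sum_{Q\in Y}\Phi_t(Q)\leq\sum_{Q\in Y}\bigl(\hh(Q)+t\bigr).\]
\end{Lem}
\begin{proof}
Let $\Phi_t$ be the sum, with weights $n_v$, of the series in \eqref{tate} over the finite places with $|j|_v>1$ and of the series in \eqref{heat} over the archimedean places. The term $i=0$ is the one with $v=\pp$ and $k=1$. The archimedean $n_v$ add up to $1$, so part (2) follows from \eqref{decomp}.

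For part (1), the finite places contribute at most $h(j)/12$. At an archimedean place, the terms with $n=0$ add up to at most $\pi y/6$. For $n\neq 0$, comparison with an integral gives
\[\sum_{m\in\mathbb Z}\frac{y}{|m+n\tau|^2}\leq\frac{\pi}{|n|}+\frac{1}{n^2y}\ll\frac{1}{|n|},\]
and the corresponding coefficients satisfy $1/a_\gamma\geq 2\pi n^2y\geq n^2$. Therefore
\[\sum_\gamma a_\gamma e^{-t/a_\gamma}\ll y+\sum_{n\geq 1}\frac{e^{-tn^2}}{n}\ll\log^+|j|_v+\log(2/t),\]
and summing over $v$ gives $\Phi_t(O)\ll h(j)+\log(2/t)$.
\end{proof}

For any points $Q_1,\dots,Q_s$, we have
\begin{equation}\label{posdef}
\sum_{a,b}\Phi_t(Q_a-Q_b)=\sum_i\omega_i\Bigl|\sum_a\ee(\chi_i(Q_a))\Bigr|^2\geq\omega_0\Bigl|\sum_a\ee(r(Q_a))\Bigr|^2.
\end{equation}
We also record how $r$ reflects ramification.

\begin{Lem}\label{H-Lem-2}
The map $r$ on $E(\overline{K_\pp})$ is invariant under $\mathrm{Gal}(\overline{K_\pp}/K_\pp)$. If $Q$ is defined over a finite extension of $K_\pp$ with ramification index $e$, then $e\nu\, r(Q)=0$.
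\end{Lem}
\begin{proof}
Since the reduction is split, Tate's uniformization is Galois equivariant and identifies $E(L)$ with $L^\times/q_\pp^{\mathbb Z}$ for each finite extension $L/K_\pp$. The Galois group preserves absolute values, and $q_\pp$ has valuation $e\nu$ in $L$.
\end{proof}

\section{Positive Measures with One-Sided Fourier Bounds}

In this section, $\Omega\geq 1$ and $\eta>0$ are real numbers, and $F$ is an even positive measure on $\TT$ such that
\begin{equation}\label{onesided}
F(\TT)\leq\Omega,\qquad \widehat F(n)\leq\eta n^2\quad\text{for all } n\neq 0.
\end{equation}
No lower bound on $\widehat F(n)$ is assumed. We show that atoms of $F$ force $\eta$ to be large.

For an integer $M\geq 1$, let
\[k_M(x)=\sum_{|n|<M}\Bigl(1-\frac{|n|}{M}\Bigr)\ee(nx)=\frac 1M\Bigl(\frac{\sin\pi Mx}{\sin\pi x}\Bigr)^2\]
be the Fej\'er kernel. It satisfies $0\leq k_M\leq M$ and $\int_\TT k_M=1$, and $k_M(x)\geq 4M/\pi^2\geq M/3$ for $|x|\leq\frac{1}{2M}$. We begin with a single atom, using the method of \cite{blanksby}.

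\begin{Lem}\label{P-Lem}
If $F(\{x_0\})\geq m>0$ for some $x_0\in\TT$, then $\eta\gg m^3\Omega^{-2}$.
\end{Lem}
\begin{proof}
The function $T(x)=k_M(x)+\frac 12k_M(x-x_0)+\frac 12k_M(x+x_0)$ is non-negative, and $T(x_0)\geq M/2$. Its Fourier coefficients are
\[\Bigl(1-\frac{|n|}M\Bigr)(1+\cos 2\pi nx_0)\in[0,2],\qquad |n|<M.\]
By \eqref{onesided},
\[\frac{mM}{2}\leq\int T\,dF\leq 2\Omega+2\eta\sum_{|n|<M}n^2\leq 2\Omega+2\eta M^3.\]
Take $M=\lceil 8\Omega/m\rceil$, which is at most $9\Omega/m$ because $m\leq\Omega$. Then $\eta M^3\geq\Omega$, and the lemma follows.
\end{proof}

The next proposition is the main analytic step.

\begin{Prop}\label{P-Prop}
Let $0<m\leq\delta\leq\frac 14$. Assume that there are distinct points $x_1,\dots,x_J$ in $(0,2\delta]$ whose masses $m_i=F(\{x_i\})$ satisfy $m_i\geq m$ and $\sum_im_i\geq\delta$. Then
\[\eta^3\gg\delta\, m^8\,\Omega^{-9}.\]
\end{Prop}
\begin{proof}
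Put
\[M=\Bigl\lceil\frac{300\,\Omega^{3/2}}{m}\Bigr\rceil,\qquad W=\Bigl\lfloor\frac{1}{4\delta}\Bigr\rfloor.\]
Then $M\geq 1/\delta$ and $\frac{1}{8\delta}\leq W\leq\frac{1}{4\delta}$. In particular, $k_W\geq W/3$ on $[-2\delta,2\delta]$. Consider the non-negative trigonometric polynomials
\[f=F*k_M,\qquad u=\Omega+\eta M^2k_M.\]
We shall estimate $\int f^3k_W$ from both sides.

The constant coefficient of $u-f$ is $\Omega+\eta M^2-F(\TT)\geq 0$, and for $0<|n|<M$ its $n$-th coefficient is
\[\Bigl(1-\frac{|n|}{M}\Bigr)\bigl(\eta M^2-\widehat F(n)\bigr)\geq 0.\]
The other coefficients vanish. A product of trigonometric polynomials with non-negative coefficients again has non-negative coefficients, so
\begin{equation}\label{cube}
\int_\TT(u-f)^3k_W\geq 0.
\end{equation}
For real numbers $a,b\geq 0$, we have $(a-b)^3\leq 2a^3-\frac 14b^3$. This is clear if $b\leq a$, and if $b>a$ it follows from $b^3\leq 4a^3+4(b-a)^3$. Therefore \eqref{cube} gives
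\begin{equation}\label{upper}
\int f^3k_W\leq 8\int u^3k_W\leq 32\,\Omega^3+32\,\eta^3M^6\int k_M^3k_W\leq 32\,\Omega^3+\frac{8\eta^3M^8}{\delta},
\end{equation}
where we used $\int k_M^3k_W\leq M^2W\int k_M=M^2W$.

For the lower bound, the positivity of $F$ gives $f(x)\geq\sum_im_ik_M(x-x_i)$, and hence
\[f(x)^3\geq\sum_im_i^3\,k_M(x-x_i)^3.\]
The interval $[x_i-\frac{1}{2M},x_i]$ lies in $[-2\delta,2\delta]$. On it we have $k_M(x-x_i)\geq M/3$ and $k_W(x)\geq W/3$. Since $\sum_im_i^3\geq m^2\delta$ and $\delta W\geq\frac 18$, it follows that
\[\int f^3k_W\geq\frac{M^2W}{162}\sum_im_i^3\geq\frac{(mM)^2}{1296}\geq 64\,\Omega^3.\]
Comparing this with \eqref{upper}, we obtain $\eta^3M^8\geq 4\delta\,\Omega^3$. Since $M\leq 301\,\Omega^{3/2}/m$, the proposition follows.
\end{proof}

\begin{Rmk}
The conclusion can be written as $\eta\gg m^3(\delta/m)^{1/3}\Omega^{-3}$. When all the atoms have mass about $m$, the gain over Lemma \ref{P-Lem} is thus the cube root of their number. It matters that the arc is adjacent to $0$: the weight $k_W$ in \eqref{cube} must have non-negative Fourier coefficients, so it cannot be translated.
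\end{Rmk}

\section{The Measures Attached to a Point}

From now on, $P\in E(\Kb)$ is a non-torsion point, $Z$ is its Galois orbit over $K$, and
\[D=|Z|=[K(P):K],\qquad \LL=\log 2D.\]
We put $\Phi=\Phi_t$ with $t=\min(1,\hh(P))$, and let $\chi_i$, $\omega_i$ be the corresponding data of Lemma \ref{H-Lem-1}. Writing $[x]$ for the unit mass at $x\in\TT$, we define
\[\mu=\frac 1D\sum_{Q\in Z}[r(Q)],\qquad F=\frac{1}{\omega_0D}\sum_{i\geq 0}\omega_i\sum_{Q\in Z}\bigl([\chi_i(Q)]+[-\chi_i(Q)]\bigr).\]
For a prime $\PP$ of $K(P)$ above $\pp$, let $e_\PP$ be its ramification index and $d_\PP\geq e_\PP$ its local degree over $K$.

\begin{Lem}\label{F-Lem}
(1) There are points $x_\PP\in\TT$ with $e_\PP\nu\, x_\PP=0$ such that
\[\mu=\sum_{\PP\mid\pp}\frac{d_\PP}{D}\,[x_\PP].\]

(2) The measure $F$ is even, $F\geq\mu$, and \eqref{onesided} holds with
\[\Omega=\frac{2\Phi(O)}{\omega_0},\qquad\eta=\frac{4\hh(P)}{\omega_0}\lesssim\hh(P).\]

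(3) We have $\hh(P)\gtrsim D^{-4}$, $\Phi(O)\lesssim\LL$ and $\Omega\lesssim\LL$.
\end{Lem}
\begin{proof}
The orbits of $\mathrm{Gal}(\overline{K_\pp}/K_\pp)$ on $Z$ correspond to the primes $\PP\mid\pp$. The orbit attached to $\PP$ has $d_\PP$ elements, and each of them generates an extension of $K_\pp$ isomorphic to $K(P)_\PP$. So part (1) follows from Lemma \ref{H-Lem-2}.

For part (2), the term $i=0$ shows that $F\geq\mu$, and the total mass of $F$ is $\Omega\geq 2$. If $n\neq 0$, the points $nQ$, $Q\in Z$, form a Galois-stable multiset of non-zero points. Hence Lemma \ref{H-Lem-1} gives
\[\widehat F(n)=\frac{2}{\omega_0D}\sum_{Q\in Z}\Phi(nQ)\leq\frac{2}{\omega_0}\bigl(n^2\hh(P)+t\bigr)\leq\eta n^2.\]

For part (3), Lemma \ref{H-Lem-1} shows that both $\Phi(O)$ and $\Omega$ are $\lesssim\log(2/t)$. So it suffices to prove the first assertion, and we may assume that $t=\hh(P)\leq 1$. Then $\Omega^2\lesssim\hh(P)^{-1/4}$. Since $F$ has an atom of mass at least $1/D$, Lemma \ref{P-Lem} gives $\hh(P)^{3/4}\gtrsim D^{-3}$, as required.
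\end{proof}

\section{Equidistribution in Short Arcs}

In this section we bound the discrepancy
\[\Delta=\sup_I\bigl|\mu(I)-|I|\bigr|,\]
where $I$ runs over all arcs of $\TT$, with or without their endpoints. We shall work with the multiples $nP$, whose degree drops when two conjugates of $P$ differ by an $n$-torsion point. The first two lemmas control this. Bounds much sharper than the first one are known (see \cite{masser} and \cite{david}), and we include a proof only to keep track of the dependence on $H$.

\begin{Lem}\label{E-Lem-1}
A torsion point $T\in E(\Kb)$ with $[K(T):K]\leq s$ has order $\lesssim s^3$.
\end{Lem}
\begin{proof}
By Lemma \ref{H-Lem-2}, there is a positive integer $k\leq\nu s$ with $r(kT)=0$. Let $n$ be the order of $kT$, and let $Y$ be its Galois orbit, so $|Y|\leq s$. Put $t'=\min(1,\frac{\omega_0}{2s})$ and consider
\[S=\sum_{T'\in Y}\ \sum_{0\leq a,b<n}\Phi_{t'}((a-b)T').\]
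By \eqref{posdef}, each inner sum is non-negative, and the one for $T'=kT$ is at least $\omega_0n^2$. The points with $a\neq b$ form a Galois-stable multiset of non-zero points of height $0$. So Lemma \ref{H-Lem-1} gives
\[\omega_0n^2\leq S\leq sn\,\Phi_{t'}(O)+sn^2t'\leq sn\,\Phi_{t'}(O)+\tfrac 12\omega_0n^2.\]
Therefore $n\lesssim s\log 2s\ll s^2$, and $T$ has order at most $kn\lesssim s^3$.
\end{proof}

\begin{Lem}\label{E-Lem-2}
There is a positive integer $N\lesssim D^{12}$ such that for every $n\geq 1$,
\[\#\{(Q,Q')\in Z^2\colon nQ=nQ'\}\leq D\gcd(n,N)^2.\]
\end{Lem}
\begin{proof}
Let $N$ be the least common multiple of the orders of all torsion points of the form $Q-Q'$ with $Q,Q'\in Z$. If $nQ=nQ'$, then $Q-Q'$ is killed by $\gcd(n,N)$, which gives the inequality. It remains to bound $N$.

Let $C$ be the set of $Q\in Z$ such that $Q-P$ is a torsion point. Since the Galois group acts transitively on $Z$, the integer $N$ is also the least common multiple of the orders of $Q-P$ for $Q\in C$. These points have degree at most $D^2$, so by Lemma \ref{E-Lem-1} their orders are at most some $B\lesssim D^6$.

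Let $\ell^a>1$ be a prime power exactly dividing $N$. Call $Q,Q'\in Z$ equivalent if $Q-Q'$ is a torsion point whose order is not divisible by $\ell^a$. Such torsion points form a Galois-stable subgroup, so this is a Galois-invariant equivalence relation, and all of its classes have the same size. The set $C$ is a union of at least two classes. Hence $\ell^a$ divides the order of $Q-P$ for at least half of the points $Q\in C$. This holds for every such $\ell^a$, so
\[N^{|C|/2}\leq\prod_{Q\in C}\mathrm{ord}(Q-P)\leq B^{|C|},\]
and $N\leq B^2$.
\end{proof}

\begin{Prop}\label{E-Prop}
We have $\Delta\lesssim\hh(P)^{1/4}+D^{-4/9}$.
\end{Prop}
\begin{proof}
Since $\Delta\leq 1$, we may assume that $\hh(P)\leq 1$. Let $n\geq 1$. By \eqref{posdef},
\[\omega_0|\widehat\mu(n)|^2\leq\frac{1}{D^2}\sum_{Q,Q'\in Z}\Phi(nQ-nQ').\]
The non-zero points $nQ-nQ'$ form a Galois-stable multiset, and each has height at most $4n^2\hh(P)$. We apply Lemma \ref{H-Lem-1} to them, and count the remaining pairs by Lemma \ref{E-Lem-2}. This gives
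\[\omega_0|\widehat\mu(n)|^2\leq 5n^2\hh(P)+\frac{\Phi(O)\gcd(n,N)^2}{D}.\]
By Lemma \ref{F-Lem} (3), it follows that
\begin{equation}\label{pointwise}
|\widehat\mu(n)|\lesssim n\,\hh(P)^{1/2}+\gcd(n,N)\,\LL^{1/2}D^{-1/2}.
\end{equation}

The Erd\H os--Tur\'an inequality \cite[Chapter 2, Theorem 2.5]{kuipers} states that for every integer $M\geq 1$,
\[\Delta\ll\frac 1M+\sum_{n=1}^M\frac{|\widehat\mu(n)|}{n}.\]
Take $M=\lceil\hh(P)^{-1/4}\rceil$, so that $M\lesssim D$ by Lemma \ref{F-Lem} (3). If $\sigma_0(N)$ denotes the number of divisors of $N$, then
\[\sum_{n=1}^M\frac{\gcd(n,N)}{n}\leq\sum_{g\mid N}\ \sum_{k\leq M/g}\frac 1k\lesssim\sigma_0(N)\LL.\]
Together with \eqref{pointwise}, this gives
\[\Delta\lesssim\hh(P)^{1/4}+\sigma_0(N)\LL^{3/2}D^{-1/2}.\]
Finally, $\sigma_0(N)\ll N^{1/240}\lesssim D^{1/20}$ and $\LL^{3/2}\ll D^{1/180}$, and we have $\frac 1{20}+\frac 1{180}-\frac 12=-\frac 49$.
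\end{proof}

Equidistribution near $0$ forces the atoms there to be heavy.

\begin{Cor}\label{E-Cor}
If $\Delta\leq\delta\leq\frac 14$, then $\mu((0,2\delta])\geq\delta$, and every atom of $\mu$ in $(0,2\delta]$ has mass at least $(2\nu\delta D)^{-1}$.
\end{Cor}
\begin{proof}
The first assertion follows from the definition of $\Delta$. If $x_\PP$ is represented by $x\in(0,2\delta]$, then $e_\PP\nu x$ is a positive integer by Lemma \ref{F-Lem} (1). Hence $d_\PP\geq e_\PP\geq(2\nu\delta)^{-1}$.
\end{proof}

\section{The Lower Bound: Statement and Proof}

We now drop the assumption that $E$ has a prime of split multiplicative reduction over $K$.

\begin{Thm}\label{Thm}
There is an absolute and effectively computable constant $A$ with the following property. Let $E$ be an elliptic curve over a number field $K$ whose invariant $j$ is not an algebraic integer, and let $H=2[K:\mathbb Q](1+h(j))$. Then every non-torsion point $P\in E(\Kb)$ of degree $D$ over $K$ satisfies
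\[\hh(P)\geq H^{-A}\,D^{-\frac{32}{19}}\,(\log 2D)^{-\frac{36}{19}}.\]
\end{Thm}
\begin{proof}
Over an extension of $K$ of degree at most $2$, the curve has a prime of split multiplicative reduction \cite[Theorem V.5.3]{silverman}. Passing to this extension replaces $H$ by at most $2H\leq H^2$ and does not increase $D$. So we may assume that we are in the situation of the preceding sections.

By Proposition \ref{E-Prop}, there is an absolute constant $A_0\geq 0$ such that
\[\delta=H^{A_0}\bigl(\hh(P)^{1/4}+D^{-4/9}\bigr)\]
satisfies $\Delta\leq\delta$. If $\delta>\frac 14$, then $\hh(P)\gtrsim 1$ or $D\lesssim 1$. In the second case we also have $\hh(P)\gtrsim 1$, by Lemma \ref{F-Lem} (3). So we may assume that $\delta\leq\frac 14$.

Put $m=(2\nu\delta D)^{-1}$. Since $\delta^2D\geq D^{1/9}\geq 1$, we have $m\leq\delta$. By Corollary \ref{E-Cor} and the inequality $F\geq\mu$, the atoms of $\mu$ in $(0,2\delta]$ satisfy the hypotheses of Proposition \ref{P-Prop} for the measure $F$. Using $\eta\lesssim\hh(P)$, $\Omega\lesssim\LL$ and $\nu\lesssim 1$, we obtain
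\begin{equation}\label{final}
\hh(P)^3\gtrsim\delta\, m^8\LL^{-9}\gtrsim\delta^{-7}D^{-8}\LL^{-9}.
\end{equation}

If $\hh(P)^{1/4}\geq D^{-4/9}$, then $\delta\lesssim\hh(P)^{1/4}$, and \eqref{final} becomes
\[\hh(P)^{19/4}\gtrsim D^{-8}\LL^{-9},\]
which is the desired bound. Otherwise $\delta\lesssim D^{-4/9}$, and \eqref{final} gives $\hh(P)\gtrsim D^{-44/27}\LL^{-3}$. Since $\frac{44}{27}<\frac{32}{19}$, this implies the desired bound as well.
\end{proof}

The two halves of the argument, taken separately, give Lehmer's inequality at both ends of the range of local behavior.

\begin{Cor}\label{M-Cor}
Assume that $E$ has split multiplicative reduction at $\pp$, and let $P$ be a non-torsion point of degree $D$. Then $\hh(P)\gtrsim 1/D$ in each of the following cases:

(1) $e_\PP\leq D^{1/4}$ for every prime $\PP$ of $K(P)$ above $\pp$;

(2) $d_\PP\geq(D\log 2D)^{2/3}$ for some prime $\PP$ of $K(P)$ above $\pp$.
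\end{Cor}
\begin{proof}
In case (1), Lemma \ref{F-Lem} (1) shows that $\mu$ gives no mass to the open arc $(0,\nu^{-1}D^{-1/4})$. By Proposition \ref{E-Prop},
\[D^{-1/4}\lesssim\hh(P)^{1/4}+D^{-4/9}.\]
So either $\hh(P)\gtrsim 1/D$, or $D\lesssim 1$ and Lemma \ref{F-Lem} (3) applies.

For any $\PP\mid\pp$, the measure $F$ has an atom of mass at least $d_\PP/D$. Hence Lemma \ref{P-Lem} gives
\begin{equation}\label{oneplace}
\hh(P)\gtrsim(d_\PP/D)^3\LL^{-2},
\end{equation}
which settles case (2).
\end{proof}

\section{Some Examples}

Let $K$ be any number field, and let $a$ be a non-zero algebraic integer in $K$ that is not a unit. The curve
\[E_a\colon\ y^2+xy=x^3+a\]
has $j=-1/(a+432a^2)$. Modulo a prime $\pp\mid a$ it has a node with tangents $y=0$ and $y=-x$, so the reduction is split multiplicative. Since $h(j)\leq 2h(a)+\log 433$, Theorem \ref{Thm} applies to the whole family, with a constant whose inverse is polynomial in $[K:\mathbb Q]$ and $h(a)$. No information on the primes of good reduction is needed, whether or not $K$ has a real place.

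Now let $P$ be a non-torsion point on $E_a$ whose $x$-coordinate is a root of a polynomial of degree $n$ over $K$ that is Eisenstein at $\pp$. Then $D\leq 2n$, and every prime of $K(P)$ above $\pp$ has local degree at least $n$. So \eqref{oneplace} gives $\hh(P)\gtrsim(\log 2D)^{-2}$, which is much stronger than Lehmer's inequality.

Finally, let $P_0\in E(K)$ be a non-torsion point and choose $P_n$ with $nP_n=P_0$. The degree $D_n$ of $P_n$ is at most $n^2$, and it tends to infinity by Northcott's theorem. We have
\[\hh(P_n)=\frac{\hh(P_0)}{n^2}\leq\frac{\hh(P_0)}{D_n}.\]
So the best exponent valid for all curves with non-integral $j$-invariant lies between $1$ and $32/19$.

\end{document}
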